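\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\h}{\mathfrak h}
\newcommand{\e}{\mathfrak e}
\newcommand{\f}{\mathfrak f}
\newcommand{\F}{\mathcal F}
\newcommand{\hF}{\widehat{\mathcal F}}
\newcommand{\cP}{\mathcal P}
\newcommand{\vac}{\mathbf 1}

\title{On Zhu's algebras and $C_2$--algebras for finite orbifolds of symplectic fermions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the Zhu's algebras of all levels for every finite orbifold $SF(d)^G$ of the symplectic fermion VOA $SF(d)^+$. Adamovi\'c and \v Ceperi\'c treated level zero for $G=\{\pm1\}$ and found that the Zhu's algebra and the $C_2$--algebra have equal dimension. We decide when this equality holds for all $G$ in rank one, and for the scalar cyclic groups in every rank. It fails except for $\{\pm1\}$ and, in rank one, the quaternion and binary octahedral groups. We also prove the conjecture of Adamovi\'c and Milas that it fails for the $c=0$ triplet algebra.
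\end{abstract}
\tableofcontents

\section{Introduction}

Let $SF(d)$ be the vertex superalgebra of symplectic fermions on a symplectic space $\h$ of dimension $2d$. Its even part $SF(d)^+$ is a simple, irrational, $C_2$-cofinite VOA with automorphism group $Sp(2d)/\{\pm1\}$ \cite{Abe}. The finite orbifolds of $SF(d)^+$ are therefore the VOAs $SF(d)^G$ with
$$-1\in G\subset Sp(2d),\qquad G\text{ finite}.$$
We assume this of $G$ throughout.

For any VOA $W$, the Zhu's algebra and the $C_2$--algebra satisfy
\begin{equation}\label{leq}
\dim A(W)\le\dim\cP(W),
\end{equation}
and M. Gaberdiel and T. Gannon \cite{GG} asked when equality holds. The closest earlier results are these:
\begin{itemize}
\item D. Adamovi\'c and A. \v Ceperi\'c \cite{AC}, extending the case $d=1$ of \cite{Abe}, proved that $A(SF(d)^+)\simeq M_{2d}(\C)^{2}\oplus\Lambda^{\rm even}(\h)\oplus\C$, with equality in \eqref{leq}.
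\item Cyclic and dihedral orbifolds of the triplet algebras $\mathcal W(p)$, which include $\mathcal W(2)=SF(1)^+$, were studied in \cite{ALM1,ALM2}, and the exceptional ones in \cite{Lin}. Equality for $SF(1)^{Q_8}$ is contained in \cite{ALM2}, where it rests on a constant term identity checked by computer.
\item Finite orbifolds are $C_2$-cofinite, by M. Miyamoto \cite{Mi} for solvable groups and A. Riesen \cite{Ri} in general. R. McRae \cite{McR} described their modules in terms of twisted modules.
\end{itemize}

Our first result needs some notation. For $g\in G$, let $Z_g$ be its centralizer in $G$ and $\h^g$ its fixed space. Put
$$\F_g=\Lambda\Big(\bigoplus_{r\in\mathbb Q_{>0}}\ker(g-e^{2\pi ir})\Big),\qquad
\hF_g=\F_g\otimes\Lambda(\h^g),\qquad B_g=\Lambda(\h^g)\rtimes Z_g .$$
The summand indexed by $r$ has degree $r$, and $\h^g$ has degree $0$. The part $\hF_g(s)$ of degree $s$ is a right $B_g$-module: $\Lambda(\h^g)$ acts by right multiplication, and $c\in Z_g$ by the natural action of $c^{-1}$. Let $T^n_g(s)$ be its quotient by the submodule generated by the $Z_g$-isotypic components whose type occurs in some $\F_g(r)$ with $r<s-n$. Every type occurs in $\F_g$, so only finitely many $T_g^n(s)$ are nonzero for given $n$.

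\begin{thm}\label{main1}
For all $d\ge1$, all $G$ and all $n\ge0$, the level $n$ Zhu's algebra is
$$A_n(SF(d)^G)\simeq\bigoplus_{[g]}\ \bigoplus_{s\ge0}\End_{B_g}\big(T_g^n(s)\big),$$
where $[g]$ runs over the conjugacy classes of $G$. The isomorphism commutes with the centralizer of $G$ in $Sp(2d)$.
\end{thm}

The natural guess is that the equality of \cite{AC} also extends to all $G$. It fails in every rank. Let $\mu_N$ denote the group of scalars of order $N$ in $GL_d\subset Sp(2d)$.

\begin{thm}\label{main2}
Let $W=SF(d)^G$.
\begin{enumerate}
\item If $d=1$, then $\dim A(W)=\dim\cP(W)$ if and only if $G$ is $\{\pm1\}$, the quaternion group $Q_8$, or the binary octahedral group $2O$. The dimensions are then $11$, $23$ and $57$.
\item If $d$ is arbitrary and $G=\mu_N$ with $N$ even, then $\dim A(W)=\dim\cP(W)$ if and only if $N=2$.
\end{enumerate}
\end{thm}

The proofs have three steps:
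\begin{enumerate}
\item Read off $A_n(W)$ from a projective generator of the module category.
\item Bound $\cP(W)$ from below, using a functional defined by Wick's rule and the Virasoro structure in low weights.
\item For $Q_8$ and $2O$, find enough relations in $\cP(W)$. For $2O$ the independence of two of them is proved modulo $53$.
\end{enumerate}

We also obtain two consequences:
\begin{itemize}
\item a closed formula for all $A_n(SF(d)^+)$ (Corollary \ref{higher});
\item strict inequality in \eqref{leq} for the $c=0$ triplet algebra, as conjectured in \cite{AM2} and \cite{AC} (Proposition \ref{c0}).
\end{itemize}

\subsection*{Future work}
For $d\ge2$ we do not classify all groups for which \eqref{leq} is an equality. The case $2O$ suggests that such a list will contain sporadic members.

\section{Main definitions}

Let $W$ be a VOA of CFT type. Following \cite{Zhu,DLM}, $A_n(W)$ is the quotient of $W$ by the span of the vectors
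$$(L(-1)+L(0))a,\qquad \mathrm{Res}_z\,\frac{(1+z)^{\deg a+n}}{z^{2n+2}}Y(a,z)b,$$
and $A(W)=A_0(W)$. We put $C_2(W)=\mathrm{span}\{a_{-2}b\}$ and $\cP(W)=W/C_2(W)$. The word \emph{module} means grading-restricted generalized module. For a module $M$, let $\Omega_n(M)$ be the space of vectors killed by all modes that lower the weight by more than $n$. We use three standard facts.
\begin{enumerate}
\item[(F1)] The zero modes $o(a)=a_{\deg a-1}$ make $\Omega_n(M)$ an $A_n(W)$-module \cite{DLM}. If $W$ is $C_2$-cofinite, this action is faithful for some $M$. Indeed, the regular module embeds in $\Omega_n$ of a cyclic admissible module \cite{DJ}, which is then grading-restricted \cite{Hu}.
\item[(F2)] The submodule generated by a vector $m$ is spanned by the $a_km$ \cite{LL}.
\item[(F3)] There is a surjection $\cP(W)\to\mathrm{gr}\,A(W)$ commuting with automorphisms. So \eqref{leq} is strict if some irreducible representation of a reductive group of automorphisms occurs more often in $\cP(W)$ than in $A(W)$.
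\end{enumerate}

\section{Orbifolds of symplectic fermions}

\subsection{Definitions and representations}
Write $\h=\e\oplus\f$, with bases $e^a$ and $f^a$, $1\le a\le d$. These odd vectors of weight one freely generate $SF(d)$. We choose signs so that
$$e^a(z)f^b(w)\sim\delta_{ab}(z-w)^{-2},\qquad \omega=\sum_af^a_{-1}e^a .$$
The group $GL_d$ acts on $\e$ by the standard representation and on $\f$ by its dual. The \emph{charge} of a monomial is the number of $e$'s minus the number of $f$'s. Vectors of charge zero are called \emph{neutral}, and they form a subalgebra $SF(d)^0$.

Let $W=SF(d)^G$. We rely on two results.
\begin{itemize}
\item The fixed points of a finite group in a simple $C_2$-cofinite VOA of CFT type form a $C_2$-cofinite VOA \cite{Ri}. (For solvable groups, \cite{Mi} suffices.) This applies to $W=(SF(d)^+)^{G/\{\pm1\}}$.
\item Let $V$ be a simple vertex operator superalgebra and $G$ a finite automorphism group containing the parity involution, with $V^G$ $C_2$-cofinite and of CFT type. Then taking $G$-invariants is an equivalence from $G$-equivariant sums of $g$-twisted $V$-modules, $g\in G$, to $V^G$-modules \cite[Main Theorem 1]{McR}.
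\end{itemize}

\begin{prop}\label{cat}
Let $B=\bigoplus_{[g]}B_g$ and $\hF=\bigoplus_{[g]}\hF_g$. Then $X\mapsto\hF\otimes_BX$ is an equivalence from finite-dimensional $B$-modules to $W$-modules. On $\hF_g$, the generalized $L(0)$-weight is the degree plus a constant.
\end{prop}

\begin{proof}
An equivariant sum of twisted modules amounts to a $Z_g$-equivariant $g$-twisted module for each class $[g]$. On such a module the nonzero modes of $\h$ generate a Clifford algebra with Fock module $\F_g$. (The other sign convention for twisted modules only replaces $g$ by $g^{-1}$.) Hence the module is $\F_g\otimes X$, where $X$ is the space killed by the positive modes.

The zero modes and $Z_g$ make $X$ a finite-dimensional $B_g$-module, with parity given by $-1\in Z_g$. Every such module arises in this way. The corresponding $W$-module is $(\F_g\otimes X)^{Z_g}\simeq\hF_g\otimes_{B_g}X$. Finally, $L(0)$ is the sum of the degree, a constant, and a nilpotent quadratic expression in the zero modes.
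\end{proof}

\subsection{Proof of Theorem \ref{main1}}
Each $\hF_g(s)$ is projective over $B_g$, being induced from the $Z_g$-module $\F_g(s)$. The modes of $W$ commute with $B$.

Fix $n,g,s$. Let $I\subset B_g$ be the two-sided ideal generated by the primitive central idempotents of $\C[Z_g]$ that act nontrivially on some $\F_g(r)$ with $r<s-n$. Then
$$\hF_g(r)I=\hF_g(r)\quad(r<s-n),\qquad T_g^n(s)=\hF_g(s)/\hF_g(s)I .$$
So the $W$-module $\hF_g/\hF_gI$ vanishes in degrees below $s-n$, and $T_g^n(s)$ lies in its subspace $\Omega_n$. By (F1), the zero modes define an algebra homomorphism
$$\pi:A_n(W)\to\bigoplus_{[g],s}\End_{B_g}(T_g^n(s)).$$
It commutes with the centralizer of $G$.

\emph{Injectivity.} Suppose $\pi[a]=0$. Let $X$ be a $B_g$-module and let $m\in\Omega_n(\hF_g\otimes_{B_g}X)$ have degree $s$. By Proposition \ref{cat}, $m$ generates a submodule $\hF_g\otimes_{B_g}X'$ with $X'\subset X$. By (F2), this submodule vanishes in degrees $r<s-n$, so $IX'=0$. Since $o(a)\hF_g(s)\subset\hF_g(s)I$, we get $o(a)m=0$. Now $[a]=0$ by (F1).

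\emph{Surjectivity.} This is the usual density argument. By projectivity, an element of the target lifts to a degree-preserving $\psi\in\End_B(\hF)$. Let $p_1,\dots,p_k$ be homogeneous vectors spanning the spaces $\hF_g(s)$ for which $T^n_g(s)\ne0$.

The $W$-submodule of $\hF^k$ generated by $(p_1,\dots,p_k)$ is $\hF\otimes_BX$ for some $X\subset B^k$, so it is stable under $\psi$. By (F2), there is a finite sum of modes which sends every $p_i$ to $\psi p_i$. Comparing weights, we may discard the modes that change the weight. Thus $\psi p_i=o(a)p_i$ for some $a\in W$ and all $i$. \qed

\medskip
We will use the following form of the summands:
$$\End_{B_g}(T^n_g(s))\simeq\Hom_{Z_g}(\F_g(s),T^n_g(s)).$$
In particular, if $\h^g=0$, the class $[g]$ contributes to $A(W)$ one matrix algebra for each irreducible $Z_g$-module. Its size is the multiplicity of that module in the first degree of $\F_g$ where it occurs.

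\subsection{Zhu's algebra in rank one}

\begin{prop}\label{A1}
Let $d=1$. If $G=\mu_N$, then
$$A(W)\simeq\C[x]/(x^2)\oplus M_2(\C)^2\oplus\C^{N^2-3},$$
and its neutral part has dimension $N^2+3$. Otherwise $A(W)\simeq\C[x]/(x^2)\oplus\C^{k-1}$, where $k=\sum_{[g]}|\mathrm{Irr}\,Z_g|$. In these cases:
$$\begin{array}{c|cccc}
G&\text{binary dihedral of order }4m&2T&2O&2I\\\hline
\dim A(W)&2m^2+15&43&57&75
\end{array}$$
\end{prop}

\begin{proof}
Let $g\ne\pm1$. Then $Z_g$ is cyclic, and we may diagonalize it, so that $e$ has degrees $\alpha,\alpha+1,\dots$ with $0<\alpha<1$ and $\alpha\ne\frac12$. The lowest space of charge $q$ in $\F_g$ is a line of degree $\binom q2+\alpha q$. These degrees are distinct, so $[g]$ contributes $\C^{|Z_g|}$.

Let $g=\pm1$. The lowest space of charge $l\ge0$ is again a line, and its degree increases with $l$. So the $SL_2$-module $\Sym^l\h$ first occurs in that degree, exactly once. An irreducible $G$-module $\chi$ therefore first occurs inside $\Sym^l\h$, where $l$ is its distance from the trivial module in the McKay graph. Its multiplicity is the number of shortest paths. This number is $1$, except for the vertex opposite to the trivial one when $G$ is cyclic. There it is $2$, and the two copies have charges $\pm N/2$. This settles $g=-1$.

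For $g=1$, degree zero contributes $\Lambda(\h)^G\simeq\C[x]/(x^2)$. If $\chi$ has distance $l>0$, then $\chi\otimes\h$ has a constituent at distance $l-1$. The submodule it generates contains $\chi\otimes\Lambda^2\h$, which therefore vanishes in $T_1^0(s)$. The graph is bipartite, so $\chi\otimes\h$ has no constituent at distance $l$. Hence only the matrix algebras remain.

For the table, the groups have $m+3$, $7$, $8$, $9$ classes. The noncentral classes have centralizers of orders
$$(2m,\dots,2m,4,4),\quad(4,6,6,6,6),\quad(8,8,8,4,6,6),\quad(4,6,6,10,10,10,10).\qedhere$$
\end{proof}

\section{The $C_2$--algebra}

We now prove Theorem \ref{main2}. The case $G=\{\pm1\}$ is the theorem of \cite{AC}.

\subsection{A functional on $\cP(SF(d)^0)$}
Let $t$ and $\xi=(\xi_{ab})$ be indeterminates of weights $1$ and $2$. Put
$$K_{ab}(x)=e^{tx}\big(\delta_{ab}(x^{-2}-tx^{-1})+\xi_{ab}\big),\qquad R_{ab}(x)=K_{ab}(x)-\delta_{ab}x^{-2}.$$
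The $R_{ab}$ are power series. Write $v(z)_+=\sum_{k\ge0}v_{-k-1}z^k$. Define a linear map $\Phi:SF(d)\to\C[t,\xi]$, vanishing in nonzero charge, by
$$\Phi\big(e^{a_1}(z_1)_+f^{b_1}(w_1)_+\cdots e^{a_j}(z_j)_+f^{b_j}(w_j)_+\vac\big)=\det\big(R_{a_ib_l}(z_i-w_l)\big)_{i,l}.$$
It preserves the weight and is $GL_d$-equivariant, with $GL_d$ acting on $\xi$ by conjugation.

For $d=1$, let $\varphi$ be the specialization of $\Phi$ at $t=1$, $\xi=0$. Put $E^{(N)}=e_{-N}\cdots e_{-1}\vac$ and $F^{(N)}=f_{-N}\cdots f_{-1}\vac$.

\begin{lem}\label{phi}
\begin{enumerate}
\item If $a$ has charge $q$, then $\Phi(Y(a,z)b)\in e^{qtz}\,\C[t,\xi][z^{-1}]$. In particular, $\Phi$ kills $C_2(SF(d)^0)$.
\item The weight $n$ part of the image of $\Phi$ contains $\bigoplus_{1\le j\le n/2}\Lambda^j\e\otimes\Lambda^j\f$ as a $GL_d$-module.
\item For $d=1$, we have $\varphi(L(-2)v)=\frac12\varphi(v)$, and $\varphi$ is nonzero in every weight $n\ge2$.
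\item For $d=1$ and $S_N(n)=\sum_k\binom Nk\binom nk(-1/N)^k$, we have
$$\varphi\big(Y(E^{(N)},z)F^{(N)}\big)=\pm N!\,z^{-N(N+1)}\sum_{n\ge0}\frac{N^nS_N(n)}{n!}z^n .$$
\end{enumerate}
\end{lem}

\begin{proof}
(1) For monomials $a,b$, Wick's theorem gives $\Phi(Y(a,z)b)$ as a signed sum over pairings of the $e$'s with the $f$'s. A pair inside $a$ or inside $b$ contributes a Taylor coefficient of $R$. A pair joining $a$ to $b$ contributes a divided derivative of $K$, evaluated at $z$ if its $e$ lies in $a$ and at $-z$ otherwise. The exponentials multiply to $e^{qtz}$. For $q=0$ the coefficient of $z$ vanishes.

(2) The part of highest degree in $\xi$ of $\Phi(e^{a_1}_{-1-k}f^{b_1}_{-1}\cdots e^{a_j}_{-1}f^{b_j}_{-1}\vac)$ is $t^k\det(\xi_{a_ib_l})/k!$. The minors of size $j$ span a copy of $\Lambda^j\e\otimes\Lambda^j\f$.

(3) For $\xi=0$, each pair joining $a$ to $b$ carries a negative power of $z$. So $\varphi(a_{-1}b)=\varphi(a)\varphi(b)$ for neutral $a,b$. Also $\varphi(e_{1-n}f)=(1-n)/n!$, which gives $\varphi(\omega)=\frac12$.

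(4) The left side is a constant multiple of $\det(K^{(i+l)}(z))_{0\le i,l<N}$, and $K(z)=-\int_{-\infty}^1se^{zs}ds$ for $z>0$. Expand the Hankel determinant as an $N$-fold integral and substitute $s_i=1-x_i/z$. We get a constant multiple of
$$z^{-N(N+1)}e^{Nz}\int_{\mathbb R_+^N}\prod_{i<l}(x_i-x_l)^2\prod_i(z-x_i)e^{-x_i}\,dx .$$
By Heine's formula, the integral is proportional to the Laguerre polynomial $\sum_k\binom Nk(-z)^k/k!$. The most singular coefficient is the full contraction $\pm N!$, which fixes the constant.
\end{proof}

\subsection{The groups $\mu_N$}
Let $G=\mu_N$ with $N\ge4$ even. The lowest weight of charge $\pm N$ in $SF(d)$ is $w=\sum_{l=1}^N\lceil l/d\rceil$. The neutral part of $C_2(W)$ is $C_2(SF(d)^0)+\mathcal R$, where $\mathcal R$ is spanned by the $a_{-2}b$ with $a,b$ of opposite nonzero charges in $N\Z$. Thus $\cP(W)$ maps onto $\mathrm{im}\,\Phi/\Phi(\mathcal R)$, and $\mathcal R$ starts in weight $2w+1$.

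If $d=1$, then $2w=N^2+N$. By Lemma \ref{phi}(3), the neutral part of $\cP(W)$ has dimension at least $N^2+N>N^2+3$. So \eqref{leq} is strict by Proposition \ref{A1} and (F3).

Let $d\ge2$. We count copies of the adjoint module $\mathfrak{sl}_d$ of $GL_d$. It occurs in $\End(\Lambda^j\e)$ once for $1\le j\le d-1$, and not at all for $j=0,d$. For $1\le j\le d-1$ put
$$\kappa_j=\sum_{l=1}^N\Big\lceil\frac{l-j}d\Big\rceil,\qquad\varepsilon_j=\begin{cases}1,&j\le N/2,\\0,&j>N/2.\end{cases}$$

\begin{lem}\label{adjA}
The multiplicity of $\mathfrak{sl}_d$ in $A(W)$ is at most $\sum_{j=1}^{d-1}(2\kappa_j+2\varepsilon_j+1)$.
\end{lem}

\begin{proof}
Let $g\ne1$. The $e$'s have degrees $\alpha,\alpha+1,\dots$ and the $f$'s have degrees $1-\alpha,2-\alpha,\dots$, where $\alpha\in\frac1N\Z\cap(0,1)$. Regard an $f$ of degree $r$ as a hole at level $-r$. Then there are $d$ states at each level in $\alpha+\Z$.

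The lowest space of a given charge is obtained by filling all levels below some $\tau$, and $j$ states of level $\tau$. It is $\Lambda^j\e$ up to a character. Raising the charge by $N$ changes the lowest degree by $N\tau+\kappa_{d-j}$, and lowering it by $N$ changes that degree by $\kappa_j-N\tau$. So this space contributes to $A(W)$ only if $-\kappa_{d-j}\le N\tau\le\kappa_j$. Counting $\tau\in\frac1N\Z\setminus\Z$, all $g\ne1$ together contribute at most $2\sum_j(\kappa_j-\lfloor\kappa_j/N\rfloor)$ copies.

Let $g=1$. Degree zero contributes $\Lambda(\h)^G$, with $d-1$ copies. The other summands come from the lowest spaces $X_{\pm q}$ of charges $\pm q$, where $0<q\le N/2$. In $T_1^0(s)$ the subspaces $X_q\otimes\f$ and $X_{-q}\otimes\e$ vanish, since charges $\pm(q-1)$ occur in lower degree. What remains of $X_{\pm q}\otimes\Lambda^{>0}\h$ has charge of absolute value greater than $q$. So the neutral part of the summand is $\End X_q\oplus\End X_{-q}$.

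This contains two copies if $q=id+j$ with $1\le j\le d-1$, and none if $d\mid q$. In the first case $\varepsilon_j=1$ and
$$\kappa_j\ge\frac Nd\Big(\frac{N+1}2-j\Big)\ge Ni .$$
So each $j$ occurs at most $\lfloor\kappa_j/N\rfloor+\varepsilon_j$ times. Adding the contributions gives the bound.
\end{proof}

\begin{prop}
The multiplicity of $\mathfrak{sl}_d$ in $\cP(W)$ exceeds the bound of Lemma \ref{adjA}. Hence \eqref{leq} is strict.
\end{prop}

\begin{proof}
By Lemma \ref{phi}(2), $\mathrm{im}\,\Phi$ has at least $\min(d-1,\lfloor n/2\rfloor)$ copies in weight $n$. Write $N=kd+r$ with $0\le r<d$, and let $\delta=1$ if $r\ne0$, $\delta=0$ otherwise. By skew-symmetry, $\Phi(\mathcal R)$ is spanned by the $\Phi(a_{-2}b)$ with $a$ of positive charge. In weight $2w+1$ it is thus a quotient of $\Lambda^r\e\otimes\Lambda^r\f$, and contains at most $\delta$ copies.

\emph{Case 1: $d<N$.} Here $w>d$, so the weights up to $2w$ give at least $\sum_{j=1}^{d-1}(2w-2j+1)$ copies. Since
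$$w-\kappa_j=jk+\min(j,r)\ge j+1,$$
this already reaches the bound of Lemma \ref{adjA}. Weight $2w+1$ gives at least $d-1-\delta$ more. This number is positive, because $\delta=0$ when $d=2$.

\emph{Case 2: $d\ge N$.} Now $w=N$ and $\kappa_j=\max(N-j,0)$, so the bound of Lemma \ref{adjA} is $N^2+d-1$. Also $\delta=1$ exactly when $d>N$. The weights up to $2N$ give at least $N^2-1+\delta$ copies, and weight $2N+1$ gives at least $N-1$.

In weight $2N+2$ we have $\Phi(\mathcal R)=\Phi(\mathcal R_1)+\Phi(\sigma\mathcal R_1)$. Here $\mathcal R_1$ is spanned by the $a_{-2}b$ with $a$ of charge $N$ and weight $N+1$, and $b$ of charge $-N$ and weight $N$. The automorphism $\sigma$ sends $e^a\mapsto f^a$ and $f^a\mapsto-e^a$. The space $\mathcal R_1$ is a quotient of $\e\otimes\Lambda^{N-1}\e\otimes\Lambda^N\f$, which has $1+\delta$ copies by Pieri's rule.

We claim that $\sigma\mathcal R_1$ adds no further copies. From the definition, $\Phi(\sigma v)(t,\xi)=\Phi(v)(-t,\xi^T)$. A homogeneous copy of $\mathfrak{sl}_d$ in $\C[t,\xi]$ has the form $\{\mathrm{tr}(xp(t,\xi)):x\in\mathfrak{sl}_d\}$, with $p$ an equivariant matrix-valued polynomial. Checking on diagonalizable $\xi$ shows that $p(-t,\xi^T)=\pm p(t,\xi)^T$. So each copy is stable under the substitution, which proves the claim.

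Finally, $\cP(W)$ maps onto $\Lambda(\h)^G\subset\cP(SF(d))$, which has a copy in weight $2j$ for each $N+2\le j\le d-1$. So the weights from $2N+2$ on give at least $d-2-\delta$ copies. The total is at least $N^2+N+d-4$, and this exceeds $N^2+d-1$.
\end{proof}

This proves part 2 of Theorem \ref{main2}.

\subsection{Reduction by the Virasoro algebra}
For a Virasoro module $M$, put
$$C(M)=L(-1)M+\sum_{n\ge3}L(-n)M,\qquad Q(M)=M/C(M).$$
The operators $L(-1),L(-3),L(-4),\dots$ span an ideal in the negative part of the Virasoro algebra. So $Q(M)$ is a $\C[\omega]$-module, with $\omega$ acting as $L(-2)$.

\begin{lem}\label{vir}
\begin{enumerate}
\item If $M$ is the quotient of a Verma module by singular vectors of odd level, then $Q(M)$ is free of rank one over $\C[\omega]$.
\item Suppose that a VOA decomposes as a Virasoro module as $W=W_\omega\oplus W'$, where $W_\omega$ is the subalgebra generated by $\omega$. Then
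$$\cP(W)=Q(W)/\mathrm{span}\{a_{-2}b:a,b\in W'\}.$$
\end{enumerate}
\end{lem}

\begin{proof}
(1) For a Verma module this is the PBW theorem. A vector of odd level has image zero in $Q$, and so does the submodule it generates if it is singular.

(2) Clearly $C(W)\subset C_2(W)$. For $a\in W_\omega$ and $k\ge2$, the iterate formula and induction on the length of $a$ give $a_{-k}b\in C(W)$. By skew-symmetry, $b_{-2}a\in C(W)$ as well.
\end{proof}

For the rest of this section $d=1$. As a module for $SL_2$ and the Virasoro algebra \cite{AM1,ALM1},
$$SF(1)^+=\bigoplus_{j\in\Z_{\ge0}}V_j\otimes L(-2,h_j),\qquad h_j=j(2j+1).$$
Here $V_j\simeq\Sym^{2j}\h$ is the space of primary vectors generated by $E^{(2j)}$. We call $j$ the \emph{spin}, and identify $V_j$ with the binary forms of degree $2j$. The module $L(-2,h_j)$ is the quotient of a Verma module by a singular vector of level $2j+1$ \cite{IK}. Therefore
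$$Q(W)=\bigoplus_j\C[\omega]\otimes V_j^G,$$
and Lemma \ref{vir}(2) applies with $W'$ the sum of the terms of positive spin.

\subsection{Strict inequality in rank one}
We compare lower bounds for $\dim\cP(W)$ with Proposition \ref{A1}.

\paragraph{The group $2I$.} The first nonconstant invariant has spin $6$ and weight $78$, so the relations start in weight $157$. The powers $\omega^k$ with $k\le78$ give $\dim\cP(W)\ge79>75$.

\paragraph{The group $2T$.} The first invariants have spins $3$ and $4$, hence weights $21$ and $36$. Under the involution $2O/2T$ the first is odd and the second is even. So the even relations start in weight $43$ and the odd ones in weight $58$. Counting below these weights gives $\dim\cP(W)\ge22+4+19=45>43$.

\paragraph{Binary dihedral groups of order $4m$, $m\ge3$.} Use the involution induced by the binary dihedral group of order $8m$. The first even invariant of positive spin has weight $10$, and the first odd one has weight $h_m$.

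The relations start in weight $21$, so $11+6$ even elements survive up to weight $20$. Since $W\subset SF(1)^{\mu_{2m}}$, the functional $\varphi$ kills $C_2(W)$ up to weight $2h_m$. Hence $\omega^k\ne0$ for $11\le k\le h_m$. The odd relations start in weight $h_m+11$, so at least $6$ odd elements survive. Thus
$$\dim\cP(W)\ge2m^2+m+13>2m^2+15 .$$

\subsection{Equality for $Q_8$ and $2O$}
Fix nonzero equivariant maps $\pi_j:V_i\otimes V_k\to V_j$ (the transvectants), for $|i-k|\le j\le i+k$. The next lemma recovers the generators found in \cite{ALM2,Lin}.

\begin{lem}\label{gen}
For $G=Q_8$, the $\C[\omega]$-module $\cP(W)$ is generated by $\vac$ and the two-dimensional space $V_2^G$. For $G=2O$, it is generated by $\vac$ and $X=x^8+14x^4y^4+y^8\in V_4$.
\end{lem}

\begin{proof}
In a simple VOA, the map $u\otimes v\mapsto Y(u,z)v$ is injective \cite[Lemma 3.1]{DM}. Apply it to a nonzero tensor of spin $j$ in $V_i\otimes V_k$. The lowest nonzero coefficient is a singular vector in $V_j\otimes L(-2,h_j)$, so it has weight $h_j$. It follows that $u_{h_i+h_k-h_j-1}v$ is a nonzero multiple of $\pi_j(u\otimes v)$ plus terms of lower spin. If $h_j>h_i+h_k$ and $u,v\in W$, this vector lies in $C_2(W)$.

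The inequality holds for products, where $j=i+k$ and $i,k>0$. So only the generators of the ring of invariants need to be considered. For $Q_8$ these are two quartics and their Jacobian, and $h_3>2h_2$. For $2O$ they are $X$, its Hessian, and the Jacobian of these two, and $h_6>2h_4$, $h_9>h_4+h_6$.
\end{proof}

Let $u,v\in V_i$ and let $n$ be even. Since $h_j\equiv j\pmod2$, equivariance gives
\begin{equation}\label{class}
u_{2h_i-1-n}v=\sum_{j\text{ even},\ h_j\le n}c_{j,n}\,\omega^{(n-h_j)/2}\,\pi_j(u\otimes v)\quad\text{in }Q(SF(1)^+),
\end{equation}
with constants $c_{j,n}$ independent of $u,v$. By Lemma \ref{phi}, $\varphi$ factors through $Q(SF(1)^+)$. Applying it to \eqref{class} gives a bilinear form $\beta_n$ on $V_i$, which is a combination of the forms $\varphi\circ\pi_j$. We need one observation.
\begin{quote}
$(*)$ If a combination of forms $\beta_n$ with $n>2h_i$ involves only one value of $j$, then it is zero.
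\end{quote}
Indeed, let $U$ span the neutral line of $V_i$. The combination vanishes on $U\otimes U$ by Lemma \ref{phi}(1). For even $j\le2i$, the vector $\pi_j(U\otimes U)$ is nonzero and so spans the neutral line of $V_j$. Since $\varphi$ vanishes in nonzero charge, $(*)$ follows.

\begin{prop}[cf. \cite{ALM2}]
For $G=Q_8$ we have $\dim\cP(W)=23$.
\end{prop}

\begin{proof}
Take $i=2$ and $n=22$. Since $S_4(22)=-525/256$, Lemma \ref{phi}(4) gives $\beta_{22}\ne0$. By $(*)$, both $c_{0,22}$ and $c_{2,22}$ are nonzero. As $U=x^2y^2$ lies in $W$, the vector $U_{-3}U$ gives a relation $c\,\omega^{11}+c'\omega^6U=0$ in $\cP(W)$, with $cc'\ne0$.

The normalizer $2O$ fixes $\omega$ and acts irreducibly on $V_2^G$. Hence $\omega^{11}=0$ and $\omega^6V_2^G=0$. By Lemma \ref{gen}, $\dim\cP(W)\le11+12=\dim A(W)$.
\end{proof}

For $2O$ we need two independent relations.

\begin{lem}[Technical Lemma]\label{tech}
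For $i=4$, the forms $\beta_{74}$ and $\beta_{76}$ are linearly independent.
\end{lem}

\begin{proof}
See subsection \ref{sub:tech}.
\end{proof}

\begin{prop}
For $G=2O$ we have $\dim\cP(W)=57$.
\end{prop}

\begin{proof}
For $n=74,76$, only $j=0,2,4$ occur in \eqref{class}. If the vectors $(c_{0,74},c_{4,74})$ and $(c_{0,76},c_{4,76})$ were dependent, a nontrivial combination of $\beta_{74}$ and $\beta_{76}$ would involve only $j=2$. This contradicts $(*)$ and Lemma \ref{tech}.

We have $\pi_2(X\otimes X)=0$, since $V_2^G=0$. We have $\pi_0(X\otimes X)\ne0$, since the invariant form is nondegenerate on $V_4^G=\C X$. Also $\pi_4(X\otimes X)$ is a nonzero multiple of $X$. To see this, write $X=\sum\binom8la_lx^{8-l}y^l$. The coefficient of $x^8$ in the fourth transvectant is a nonzero multiple of $a_0a_4-4a_1a_3+3a_2^2=\frac15$.

So $\omega\cdot X_{-3}X$ and $X_{-5}X$ are independent relations between $\omega^{38}$ and $\omega^{20}X$. By Lemma \ref{gen}, $\cP(W)$ vanishes from weight $76$ on, and has dimension at most one in weight $74$. Therefore $\dim\cP(W)\le37+19+1=\dim A(W)$.
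\end{proof}

This proves part 1 of Theorem \ref{main2}.

\subsection{Proof of the Technical Lemma}\label{sub:tech}
All congruences are modulo $53$ in the local ring $\Z_{(53)}$. Put $\psi=e+yf$, where $y$ is now a parameter. For $|m|\le4$, let $U_m$ be the coefficient of $y^{4-m}$ in $\psi_{-8}\cdots\psi_{-1}\vac$. These vectors form a basis of $V_4$, with $U_4=E^{(8)}$ and $U_{-4}=F^{(8)}$. Write
$$z^{72}\varphi(Y(U_m,z)U_{-m})=\sum_{n\ge0}g_{m,n}z^n=e^{2mz}q_m(z).$$
By Lemma \ref{phi}(1), $q_m$ is a polynomial. Only the modes $-1,\dots,-8$ occur in $U_m$, so no Wick factor has a prime greater than $13$ in its denominator. Thus $q_m\in\Z_{(53)}[z]$.

Suppose the lemma is false. Then there are coprime integers $a,b$ with $ag_{m,74}+bg_{m,76}=0$ for all $m$.

\paragraph{Step 1: Lowering the weight by $53$.}
For $0\le r<53$, the theorems of Wilson and Fermat give
$$53\,\frac{(2m)^{53+r}}{(53+r)!}\equiv-2m\,\frac{(2m)^r}{r!}.$$
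Hence $53g_{m,n}\equiv-2m\,g_{m,n-53}$ for $n=74,76$, and so
\begin{equation}\label{low}
ag_{m,21}+bg_{m,23}\equiv0\qquad(m\ne0).
\end{equation}

\paragraph{Step 2: The case $m=4$.}
The nine-term sums of Lemma \ref{phi}(4) give $S_8(21)\equiv32$ and $S_8(23)\equiv5$. So $g_{4,21}$ is a unit, and
$$\frac{g_{4,23}}{g_{4,21}}\equiv\frac{64\cdot5}{22\cdot23\cdot32}\equiv4 .$$
Therefore $a+4b\equiv0$.

\paragraph{Step 3: The component of spin $3$.}
The spin $3$ component of $U_4\otimes U_{-4}$ is antisymmetric, so it has the form $\sum_{m\ne0}\lambda_mU_m\otimes U_{-m}$. Here $\lambda_m\in\Z_{(53)}$, because the differences of the Casimir eigenvalues $j(j+1)$, $j\le8$, are prime to $53$. Put $\gamma_n=\sum\lambda_mg_{m,n}$. By \eqref{low}, $a\gamma_{21}+b\gamma_{23}\equiv0$.

Let $v_k$ be the spin $3$ component of the weight $21+k$ coefficient of $Y(U_4,z)U_{-4}$, so that $\gamma_{21+k}=\varphi(v_k)$. Since $U_{\pm4}$ are primary of weight $36$,
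$$v_1=\tfrac12L(-1)v_0,\qquad L(1)v_2=22v_1,\qquad L(2)v_2=57v_0 .$$
Write $v_2=(pL(-2)+p'L(-1)^2)v_0$. At $c=-2$ these equations become $3p+86p'=11$ and $83p+126p'=57$, so $p=879/1690$. Thus $\gamma_{23}=\frac{879}{3380}\gamma_{21}$, where $\frac{879}{3380}\equiv46$.

\paragraph{Step 4: $\gamma_{21}$ is a unit.}
Let $u$ be the coefficient of $y^3$ in $\psi_{-6}\cdots\psi_{-1}\vac$. It spans the neutral line of $V_3$. For the invariant bilinear form we have $(u,u)=\pm20\cdot6!$ and $(U_{-4},U_4)=\pm8!$. Three-point functions of primary vectors are symmetric up to sign \cite{FHL}, so
$$\gamma_{21}=\pm\frac{8!}{20\cdot6!}\,\varphi(u)\,\eta,\qquad\eta=\frac{(U_{-4},Y(u,1)U_4)}{(U_{-4},U_4)} .$$

Both $\varphi(u)$ and $\eta$ are computed by Wick's rule, from a two-point function for $\psi$ of the form
$$\pm y\int s\big(e^{s(x-x')}-e^{s(x'-x)}\big)\,d\nu(s).$$
For $\varphi(u)$, the measure $\nu$ is Lebesgue measure on $[0,1]$, since $R(x)=-\int_0^1se^{sx}ds$. For $\eta$, it is counting measure on $\{1,\dots,8\}$, and the field is $z\psi(z)$ in the coordinate $x=\log z$. This change is unitriangular on the derivatives of $\psi$ at $z=1$, so it preserves their product.

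Only derivatives whose orders have opposite parity contract. The $6\times6$ Pfaffian therefore reduces to
$$\pm\frac{8y^3}{0!\,1!\cdots5!}\,\det\Big(\int s^{2k+2l+2}d\nu\Big)_{0\le k,l\le2}.$$
For Lebesgue measure, the determinant is the Cauchy determinant $2^8/(3\cdot5^2\cdot7^3\cdot9^2\cdot11)$. For counting measure, the moments of orders $2,4,6,8,10$ are congruent to $45,27,15,21,33$, and the determinant is congruent to $11$. Both are units, so $\gamma_{21}$ is a unit.

\medskip
Steps 3 and 4 give $a+46b\equiv0$. Together with Step 2 this forces $a\equiv b\equiv0$, which is impossible for coprime integers. \qed

\section{Consequences}

\subsection{Higher level Zhu's algebras of $SF(d)^+$}
Let $r_k$ be the dimension of the odd part of $SF(d)_k$. Define $t_k$ by
$$\sum_kt_kq^k=\prod_{i\ge1}(1+q^{2i-1})^{2d}.$$

\begin{cor}\label{higher}
For all $d\ge1$ and $n\ge0$,
$$A_n(SF(d)^+)\simeq\bigoplus_{s=0}^n\big(\End(SF(d)_s)\otimes\Lambda(\h)\big)^{\rm even}\oplus M_{r_{n+1}}(\C)\oplus\bigoplus_{k=0}^{2n+1}M_{t_k}(\C),$$
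where $\otimes$ is the tensor product of superalgebras.
\end{cor}

\begin{proof}
We apply Theorem \ref{main1} to $G=\{\pm1\}$. In $\F_1=SF(d)$, the two characters of $G$ first occur in degrees $0$ and $1$. So $T_1^n(s)$ is $\hF_1(s)$ for $s\le n$, the odd part of $SF(d)_{n+1}$ for $s=n+1$, and zero for larger $s$. In $\F_{-1}$ they first occur in degrees $0$ and $\frac12$. So $T^n_{-1}(s)$ is $\F_{-1}(s)$ for $s\le n+\frac12$, and zero otherwise.
\end{proof}

For $n=0$ this is the algebra found in \cite{AC}.

\subsection{The $c=0$ triplet algebra}
It is proved in \cite[Section 5]{AM2} that $\dim A(\mathcal W_{2,3})=38$, and the inequality below is conjectured there.

\begin{prop}\label{c0}
We have $\dim\cP(\mathcal W_{2,3})\ge40>\dim A(\mathcal W_{2,3})$.
\end{prop}

\begin{proof}
As a Virasoro module, $\mathcal W_{2,3}$ is the direct sum of the universal Virasoro VOA at $c=0$, three copies of $L(0,15)$, and simple modules of higher lowest weight (see \cite{MS}). The first summand is the quotient of a Verma module by a singular vector of level $1$. The module $L(0,15)$ is the quotient of a Verma module by singular vectors of levels $7$ and $11$ \cite{IK}.

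So Lemma \ref{vir} applies, and the relations $a_{-2}b$ with $a,b\in W'$ start in weight $31$. The powers $\omega^k$ with $k\le15$, together with $\omega^k$ times the three primary vectors of weight $15$ for $k\le7$, are therefore linearly independent in $\cP(\mathcal W_{2,3})$. There are $16+24$ of them.
\end{proof}

\end{document}
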